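\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Kw}[1]{K_{#1}^{\wedge}}

\title{On the asymptotic Vizing bound for pairs of forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two connected graphs $A,B$ form a Vizing pair if every graph $G$ with no induced copy of $A$ or $B$ satisfies $\chi(G)\le\omega(G)+1$. The problem of listing these pairs was raised by Randerath in 1998. In this paper, we solve its asymptotic form: among all pairs of connected graphs that define a $\chi$-bounded class, we determine those for which $\chi(G)\le(1+o(1))\omega(G)$. For these pairs the error term is $O(\omega(G)^{1-c})$ for some $c>0$. For all other pairs there are graphs $G$ of arbitrarily large clique number with $\chi(G)\ge\frac65\omega(G)$.
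\end{abstract}

\section{Introduction}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. We say that $G$ is \emph{$\mathcal H$-free} if no induced subgraph of $G$ is isomorphic to a member of $\mathcal H$. A class is \emph{$\chi$-bounded}, with \emph{binding function} $f$, if its members satisfy $\chi(G)\le f(\omega(G))$. By a theorem of Erd\H{o}s \cite{Er}, a finite family $\mathcal H$ can define a $\chi$-bounded class only if it contains a forest. The Gy\'arf\'as--Sumner conjecture \cite{Gy,Su} predicts the converse. It is known for subdivided stars \cite{Sc}, trees of radius two \cite{KP} and double-ended brooms \cite{CSS}, among other trees.

By Vizing's theorem, line graphs have the binding function $x+1$. Kierstead \cite{Ki} showed that the same holds for all $\{K_{1,3},K_5^-\}$-free graphs. Here $K_r^-$ is $K_r$ with one edge removed, and $\Kw r$ will denote $K_r$ with two adjacent edges removed. Thus $K_4^-$ is the diamond, $\Kw4$ is the paw, and $\Kw5$ is the graph known as the HVN. Randerath \cite{Ra} (see also \cite{SR}) set out to find all \emph{Vizing pairs}, the pairs $\{A,B\}$ of connected graphs for which $\{A,B\}$-free graphs have the binding function $x+1$. Schroeder, Wang and Yu \cite{SWY} finished the cases where $B$ is the triangle or the paw, by treating the \emph{fork}, which is $K_{1,4}$ with two edges subdivided. To our knowledge the case of the diamond remains open.

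We are concerned with the following question: which pairs force the Vizing bound up to a term of lower order? Call $\{A,B\}$ an \emph{asymptotic Vizing pair} if the $\{A,B\}$-free graphs have a binding function of the form $x+o(x)$. This is the form in which Vizing's theorem extends to hypergraphs, by work of Pippenger and Spencer \cite{PS} and Kahn \cite{Ka}. We will use a quantitative version.

\begin{theorem}[Molloy and Reed \cite{MR}]\label{thm:MR}
For fixed $k$ and $C$, every $k$-uniform hypergraph with maximum degree at most $D$ and codegrees at most $C$ has chromatic index at most $D+O(D^{1-1/k}\log^4D)$.
\end{theorem}

Beyond stars, the bounds close to $\omega$ that we know of concern small trees, such as $\{P_5,K_5^-\}$ \cite{CK}, $\{P_6,K_4^-\}$ \cite{GHJM} and $\{P_7,K_4^-\}$ \cite{LW}. Ju and Huang \cite{JH} studied the pairs that force $\chi\le\max\{\omega,c\}$. Nguyen and Oum \cite{NO} proved a linear bound for $\{T,K_r^-\}$-free graphs whenever $T$ is a broom.

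The answer to our question involves a family of trees. A \emph{split} of a tree $T$ is a partition $(X,Y)$ of $V(T)$ such that $T[X]$ and $T[Y]$ have maximum degree at most $1$. Edges between $X$ and $Y$ are \emph{cross} edges, and the other edges are \emph{inner}. A cross edge $yx$ with $y\in Y$ is \emph{pendant} if the component of $T-y$ containing $x$ lies in $X$. The split has
\begin{itemize}\itemsep0em
\item \emph{type 1} if the cross edges form a forest of stars;
\item \emph{type 2} if each vertex of $Y$ is incident with at most one cross edge that is not pendant.
\end{itemize}
We call $T$ \emph{tame} if it has a split of type 1 and a (possibly different) split of type 2.

Let $H_d$ be the tree obtained from a path of length $d$ by attaching two leaves to each end. Subdivided stars, double stars, $H_3$, and all trees obtained from a tree by subdividing every edge twice are tame: each has a split whose cross edges form stars centered in $X$. On the other hand, a tree containing a path on three vertices of degree at least $3$ has no split of type 1.

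If $A$ or $B$ is an induced subgraph of $P_4$, then $\{A,B\}$-free graphs are perfect. Our main result deals with all other pairs.

\begin{theorem}\label{thm:main}
Let $A,B$ be connected graphs, neither an induced subgraph of $P_4$. Then $\{A,B\}$ is an asymptotic Vizing pair if and only if the $\{A,B\}$-free graphs are $\chi$-bounded and, up to exchanging $A$ and $B$, the graph $A$ is a tree and one of the following holds:
\begin{enumerate}[(1)]\itemsep0em
\item $B$ is complete or is the paw;
\item $B=K_r^-$ for some $r\ge4$, and $A$ is tame;
\item $B=\Kw r$ for some $r\ge5$, and $A$ is an induced subgraph of $H_3$.
\end{enumerate}
Every asymptotic Vizing pair has a binding function $x+O(x^{1-c})$ with $c>0$. If $\{A,B\}$ defines a $\chi$-bounded class and is not an asymptotic Vizing pair, then there are $\{A,B\}$-free graphs $G$ with $\omega(G)$ arbitrarily large and $\chi(G)\ge\frac65\omega(G)$.
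\end{theorem}

The condition of $\chi$-boundedness is automatic in (3) by \cite{CSS}. The Gy\'arf\'as--Sumner conjecture, which we do not prove, would make it automatic in (1) and (2). The condition is needed only to color one subgraph of bounded clique number, as the following unconditional statement shows.

\begin{theorem}\label{thm:delete}
Let $A$ be a tree, and let $B$ be as in (2) or (3). There are $C,c>0$ such that every $\{A,B\}$-free graph $G$ has a vertex set $W$ with
\[
\omega(G[W])\le C\qquad\text{and}\qquad \chi(G-W)\le\omega(G)+C\omega(G)^{1-c}.
\]
\end{theorem}

Bierbaumer and Buci\'c \cite{BB} proved that $n$-vertex graphs of bounded clique number with no induced copy of a fixed tree have chromatic number $(\log n)^{O(1)}$. Hence $\chi(G)\le\omega(G)+O(\omega(G)^{1-c})+(\log n)^{O(1)}$ holds in (2) with no further assumption. Scott \cite{Sc} proved that the graphs with no induced subdivision of a fixed tree are $\chi$-bounded. Since every tree has a tame subdivision, Theorem~\ref{thm:delete} also gives the following.

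\begin{corollary}
Fix a tree $T$ and $r\ge4$. There is $c>0$ such that every $K_r^-$-free graph $G$ with no induced subdivision of $T$ satisfies $\chi(G)\le\omega(G)+O(\omega(G)^{1-c})$.
\end{corollary}

In particular, the fork and $H_1$, the two maximal trees that form a Vizing pair with the triangle \cite{Ra,SWY}, form an asymptotic Vizing pair with every $K_r^-$. We do not decide whether they form an exact Vizing pair with the diamond.

We end this section with some notation. We write $[k]=\{1,\dots,k\}$, and $c(S)=\sum_{x\in S}c(x)$ for a weight function $c$. A \emph{$k$-decomposition} of a graph consists of a family $\mathcal Q$ of cliques, together with an orientation of the edges that lie in no member of $\mathcal Q$. We require that each vertex lies in at most $k$ members, that two members share at most $k$ vertices, and that all out-degrees are at most $k$. We often use that a digraph with out-degrees at most $d$ is properly $(2d+1)$-colorable.

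\section{Outline of proof techniques}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{itemize}
\item In Section~\ref{sec:blocks} we describe the large cliques of a $\Kw r$-free graph. We also show that a $k$-decomposition yields an asymptotically optimal coloring.
\item In Section~\ref{sec:tame} we find such a decomposition when a tame tree is excluded. Brouwer's theorem gives either the decomposition or a weighting of the graph. Under that weighting, a random copy of the tree is induced with positive probability.
\item In Section~\ref{sec:H3} we treat $\{H_3,\Kw r\}$-free graphs. Here certain stable sets must be contracted first.
\item In Section~\ref{sec:examples} we construct the graphs that rule out all other trees. The steps are combined in Section~\ref{sec:proof}.
\end{itemize}

Random copies of a tree $T$ are produced by \emph{$T$-indexed walks}, a standard tool that is also used to find induced trees in \cite{BB}. Take a probability distribution $c$ on a finite set, and give each edge of $T$ a Markov kernel that is reversible with respect to $c$. Map a root of $T$ to a sample from $c$, and map each other vertex by one step from the image of its parent. The law of the resulting map $\varphi$ does not depend on the root. So each $\varphi(u)$ has law $c$, and $\varphi$ is a Markov chain along every path of $T$, in either direction.

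A path of $T$ of length at least $2$ is \emph{bad} if its ends are mapped to equal or adjacent vertices. If all edges are mapped to edges and no path is bad, we have an induced copy of $T$.

\section{Blocks and decompositions}\label{sec:blocks}

In Sections~\ref{sec:blocks}--\ref{sec:H3} we fix $r\ge5$. A \emph{block} of a $\Kw r$-free graph is a maximal vertex set inducing a complete multipartite graph with at least $10r$ parts. In particular, every clique on at least $10r$ vertices lies in a block. The \emph{core} $P^\circ$ of a block $P$ is the union of its one-vertex parts. A vertex of $P^\circ$ is adjacent to all other vertices of $P$.

\begin{lemma}\label{lem:block}
Let $P$ be a block of a $\Kw r$-free graph. A vertex outside $P$ has neighbors in fewer than $r$ parts of $P$, and every other block meets at most $r$ parts of $P$.
\end{lemma}

\begin{proof}
Suppose $v\notin P$ has neighbors in $r$ parts. If two parts contain non-neighbors of $v$, then these two non-neighbors, $v$, and neighbors of $v$ from $r-3$ other parts induce $\Kw r$. So $v$ is complete to all parts but at most one. By the maximality of $P$, one part contains both a neighbor $x$ and a non-neighbor $x'$ of $v$. Then $v,x,x'$ and vertices from $r-3$ other parts induce $\Kw r$, a contradiction.

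If a block $P'$ meets more than $r$ parts of $P$, then every vertex of $P'$ has neighbors in $r$ parts of $P$. Hence $P'\subseteq P$, and so $P'=P$.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $T$ be a tree on $h$ vertices, let $\ell=4rh^2$, and let $G$ be $\{T,\Kw r\}$-free. One can choose $P^+\subseteq P^\circ$ for each block $P$ so that $|P^\circ\setminus P^+|<\ell$ and every vertex lies in fewer than $\ell$ of the sets $P^+$.
\end{lemma}

\begin{proof}
For $U\subseteq V(G)$, call $P$ \emph{$U$-large} if $|P^\circ\cap U|\ge\ell$. We show that every nonempty $U$ has a vertex lying in the cores of fewer than $\ell$ $U$-large blocks. We can then order $V(G)$ as $v_1,v_2,\dots$ so that each $v_i$ has this property for $U=\{v_1,\dots,v_i\}$. Deleting from each core its first $\ell-1$ vertices gives the sets $P^+$.

Suppose $U$ has no such vertex. From $v\in U$, choose uniformly a $U$-large block $P$ with $v\in P^\circ$, and move to a uniform vertex $u\in P^\circ\cap U$. Start with probability proportional to the number of choices of $P$. The triple $(v,P,u)$ then has probability proportional to $1/|P^\circ\cap U|$, so the step is reversible, including the choice of block. Let $\varphi$ be the $T$-indexed walk. Each edge of $T$ is mapped to a single vertex with probability at most $1/\ell$, and otherwise to an edge.

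We bound the probability that $u_0\dots u_j$ is a shortest bad path. Let $P_i$ be the block used on $u_{i-1}u_i$. By Lemma~\ref{lem:block}, the probability that the path is bad and $\varphi(u_0)\notin P_j$ is at most $r/\ell$. If $\varphi(u_0)\in P_j$, then $\varphi(u_0)$ is equal or adjacent to $\varphi(u_{j-1})$, so $j=2$. Rooting at $u_1$, we see that $P_1=P_2$ has probability at most $1/\ell$. Given $P_1\ne P_2$, the event $\varphi(u_0)\in P_2$ has probability at most $r/\ell$.

The total failure probability is at most $(h+\binom h2(2r+1))/\ell<1$. So $G$ contains an induced $T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:color}
Fix $k\ge1$ and let $c=1/(20k+10)$. If a graph has a $k$-decomposition whose cliques have at most $n$ vertices, where $n\ge1$, then its chromatic number is at most $n+O(n^{1-c})$.
\end{lemma}

\begin{proof}
The graph is $(kn+2k)$-degenerate, so we may assume that $n$ is large. Let $\mathcal Q$ be the family of cliques.

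We use the following rounding step twice. Suppose the vertices independently choose random labels from a set of size at most $n$. For $Q\in\mathcal Q$ and a given label, the number of vertices of $Q$ with that label exceeds its mean by more than $n^{2/3}$ with probability at most $\exp(-2n^{1/3})$, by Hoeffding's inequality. Each such event is independent of all but $kn^2$ of the others. By the Lov\'asz local lemma, some outcome avoids them all.

Let $s=2k+1$ and $M=\lceil n^c\rceil$, so that $M^s=O(n^{1/10})$. Let $j\colon V\to[s]$ be a proper coloring of the oriented edges, and put $Q_i=Q\cap j^{-1}(i)$. Round the labels $(j(x),a(x))$, with $a(x)$ uniform in $[M]$. This gives $a\colon V\to[M]$ taking each value at most $|Q_i|/M+n^{2/3}$ times on each $Q_i$. Define
\[
\Omega(x)=\{z\in[M]^s:\ z_{j(x)}=a(x),\text{ and }z_{j(y)}\ne a(y)\text{ for every out-neighbor $y$ of $x$}\}.
\]
Then $|\Omega(x)|\ge M^{s-1}(1-k/M)$, and the ends of an oriented edge have disjoint sets $\Omega$. Now let each $x$ choose a uniform label from $\Omega(x)$, and round again. We obtain $M^s$ classes, none containing an oriented edge, each meeting every $Q\in\mathcal Q$ in at most
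\[
D=\frac{n+sMn^{2/3}}{M^s(1-k/M)}+n^{2/3}=\bigl(1+O(1/M)\bigr)\frac{n}{M^s}
\]
vertices.

Fix a class. Represent each of its vertices by the set of members of $\mathcal Q$ containing it, padded to size $k+1$ with new elements. This gives a $(k+1)$-uniform hypergraph with maximum degree at most $D$ and codegrees at most $k$. By Theorem~\ref{thm:MR}, the class can be colored with $(1+O(1/M))D$ colors. Disjoint palettes for the classes give $(1+O(1/M))n$ colors in total.
\end{proof}

\section{Excluding a tame tree}\label{sec:tame}

The next lemma supplies the weights for our walks.

\begin{lemma}\label{lem:fixed}
Let $\Gamma$ be a graph whose vertices, called \emph{points}, are partitioned into \emph{cells}. Write $[p]$ for the cell of $p$. For all $L,d>0$, one of the following holds.
\begin{enumerate}[(a)]
\item There is a set $W_0$, with at most $L$ points in each cell, such that $\Gamma-W_0$ has an orientation with out-degrees at most $d$.
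\item There are a probability distribution $c$ on the points, with support $S$, and a function $\tau\colon S\to(0,\infty)$ such that, with $\sigma(pq)=\min\{\tau(p),\tau(q)\}$, every $p\in S$ satisfies
\[
\sum_{q\in N_\Gamma(p)\cap S}c(q)\sigma(pq)=1,\qquad c(p)\tau(p)\le\frac1d,\qquad c(p)\le\frac{c([p])}{L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. For each point $p$ take variables $c(p)\in[\eta,1]$ and $\theta(p)\in[0,1/d]$, and put
\[
\rho(p)=\sum_{q\in N_\Gamma(p)}\min\{\theta(q),\ \theta(p)c(q)/c(p)\}.
\]
To the variables $\theta(p)$ and $c(p)$ assign, respectively, the continuous functions
\[
1-\rho(p)\qquad\text{and}\qquad\min\{\rho(p)-1+1/d-\theta(p),\ c([p])/L-c(p)\}.
\]
Consider the map that adds to each variable its function and truncates the result to the allowed interval. By Brouwer's theorem it has a fixed point. There, a variable with positive function is at its upper end, and one with negative function is at its lower end.

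Since $\theta(p)=0$ implies $\rho(p)=0$, we have $\rho(p)\le1$ for all $p$, and $\theta(p)=1/d$ whenever $\rho(p)<1$. It follows that:
\begin{enumerate}[(i)]\itemsep0em
\item if $c(p)>\eta$, then $\rho(p)=1$ and $c(p)\le c([p])/L$;
\item if $c(p)<1$, then $\theta(p)=1/d$ or $c(p)\ge c([p])/L$.
\end{enumerate}

Suppose that for some $\eta$ we have $c(p)<1$ for all $p$. Let $W_0=\{p:c(p)\ge c([p])/L\}$, which has at most $L$ points in each cell. Orient each edge of $\Gamma-W_0$ towards an end with the larger value of $c$. By (ii), each out-neighbor of $p$ contributes $1/d$ to $\rho(p)\le1$. So (a) holds.

Otherwise let $(c,\theta)$ be a limit of fixed points as $\eta\to0$. Then $\max c=1$, so $S=\{p:c(p)>0\}$ is nonempty. By (i), each $p\in S$ satisfies $c(p)\le c([p])/L$ and
\[
\sum_{q\in N_\Gamma(p)}\min\{c(p)\theta(q),c(q)\theta(p)\}=c(p).
\]
In particular $\theta(p)>0$. Scale $c$ to total weight $1$ and put $\tau=\theta/c$ on $S$. This gives (b).
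\end{proof}

In outcome (b) there are two kernels on $S$, both reversible with respect to $c$. A \emph{$\Gamma$-step} moves from $p$ to a neighbor $q$ with probability $c(q)\sigma(pq)$. A \emph{cell step} moves from $p$ to $q\in[p]$ with probability $c(q)/c([p])$, which is at most $1/L$.

\begin{lemma}\label{lem:structure}
For every tame tree $T$ and every $m\ge0$ there is $k$ with the following property. If $G$ is $\{T,\Kw r\}$-free and every block has at most $m$ vertices outside its core, then $G-W$ has a $k$-decomposition for some $W$ with $\omega(G[W])\le k$.
\end{lemma}

\begin{proof}
Let $h=|V(T)|$, and call the sets $P^+$ of Lemma~\ref{lem:tails} \emph{tails}. Fix $t\ge10r$, depending only on $T,r,m$, such that every vertex lies in at most $t$ tails, $|P\setminus P^+|\le t$ for every block $P$, and every vertex outside $P$ has at most $t$ neighbors in $P$.

An edge is \emph{thick} if, for some block $P$, one end is in $P^+$ and the other is in $P$. All other edges are \emph{thin}. Every vertex has at most $t$ thin neighbors in any block, whether or not it belongs to that block. So its thin neighbors contain no clique of size $t+1$.

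The points of $\Gamma$ are the pairs $p=(x,P)$ with $x\in P^+$, and we write $\bar p=x$. Points with the same block form a cell. Two points $p,q$ are adjacent if $\bar p\bar q$ is a thin edge. Let $\Lambda$ be a sufficiently large integer in terms of $t$ and $h$, and apply Lemma~\ref{lem:fixed} with $L=d=\Lambda^2$.

Suppose (a) holds. Let $W$ be the set of vertices having no point outside $W_0$. Then $W$ has at most $t+L$ vertices in each block, so $\omega(G[W])\le t+L$. Take the cliques $P^+\setminus W$. Orient each remaining thick edge from $P^+$ to $P\setminus P^+$. Represent each vertex of $G-W$ by a point outside $W_0$, and orient the thin edges as in $\Gamma-W_0$. This is a $(t^2+L)$-decomposition.

So assume (b), and put $\theta(q)=c(q)\tau(q)\le1/L$. We will find an induced copy of $T$.

Consider a split $(X,Y)$ of $T$ of type 1 or 2. For type 1, call all cross edges \emph{main}. For type 2, choose one main edge at each $y\in Y$ that has a cross edge, taking the non-pendant one if there is one, and call the other cross edges \emph{spare}. Let $T'$ be the subtree left after deleting, for each spare edge $yx$ with $y\in Y$, the component of $T-y$ containing $x$.

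Let $\varphi$ be the $T$-indexed walk with $\Gamma$-steps on cross edges and cell steps on inner edges. Write $\bar\varphi(u)$ for the vertex of $G$ underlying $\varphi(u)$. For a cross edge $uv$, write $\sigma(uv)$ for $\sigma(\varphi(u)\varphi(v))$. Call $\varphi$ \emph{good} if the following hold.
\begin{enumerate}[(G1)]\itemsep0em
\item For distinct cross edges $uv,vw$, the vertices $\bar\varphi(u),\bar\varphi(w)$ are not adjacent.
\item For type 1: $\sigma(uv)\le\Lambda\s igma(vw)$ for all cross edges $uv,vw$.\\
For type 2: each main edge $xy$ with $y\in Y$ satisfies $\Lambda\sigma(xy)\le\tau(\varphi(y))$, and $\Lambda\sigma(xy)\le\sigma(yx')$ for every spare edge $yx'$.
\end{enumerate}

\begin{claim}\label{cl:good}
For one of the two splits of $T$, the walk is good with probability at least some $p_0>0$ that depends only on $t$ and $h$.
\end{claim}

\begin{proof}
An \emph{arc} is an ordered pair $(p,q)$ of adjacent points of $S$. Its \emph{mass} is $c(p)c(q)\sigma(pq)$, which equals the mass of its reverse. The arcs leaving $p$ have total mass $c(p)$. Say that arcs $(p,q)$ and $(p,q')$ \emph{conflict} if $\bar q\bar q'\in E(G)$. No $t+1$ arcs pairwise conflict.

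Let $\varepsilon=1/(1000h)$. Every set of arcs leaving $p$ has a subset, with at least an $\varepsilon^t$ fraction of its mass, in which each arc conflicts with at most an $\varepsilon$ fraction of the mass of the subset. Indeed, while some arc violates this, pass to the arcs conflicting with it; this can happen fewer than $t$ times. Extracting such subsets repeatedly, we obtain disjoint \emph{bundles} at $p$. Each has mass at least $\varepsilon^tc(p)/100$, and together they miss a mass of at most $c(p)/100$.

For a bundle $\mathcal B$, let $s(\mathcal B)$ be the largest $s$ such that the arcs with $\sigma\ge s$ carry at least $1/100$ of the mass of $\mathcal B$. An arc of $\mathcal B$ is \emph{level} if $s(\mathcal B)/\Lambda<\sigma\le s(\mathcal B)$, and \emph{steep} if $\sigma\le s(\mathcal B)/\Lambda$. The arcs that are neither have total mass at most $0.02$.

Let $E_1$ be the set of level arcs whose reverse is level. Let $E_2$ be the set of arcs that lie in a bundle and whose reverse is steep. The mass of $E_1$ plus twice that of $E_2$ is at least $0.96$. So some $E_i$ has mass at least $0.3$. We use the split of type $i$.

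We next prune $E_i$. A \emph{group} is one of the following: a bundle, the set of reverses of the arcs in a bundle, the set of arcs starting in a given cell, or the set of arcs ending in a given cell. The masses of all groups sum to at most $4$. While some group has a positive fraction, but less than $1/100$, of its mass in the current set, delete all its arcs from that set. We end with $E^*\subseteq E_i$ of mass at least $1/4$, and every group meeting $E^*$ has at least $1/100$ of its mass in $E^*$.

Let $X^*$ and $Y^*$ be the sets of starting points and of end points of the arcs in $E^*$. Both have $c$-weight at least $1/4$. A cell meeting $X^*$ has at least $1/100$ of its weight in $X^*$, and the same holds for $Y^*$.

Expose $\varphi$ one vertex at a time, first on $T'$ and then on the rest of $T$, requiring that:
\begin{itemize}\itemsep0em
\item $X\cap V(T')$ is mapped into $X^*$, and $Y$ into $Y^*$;
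\item each main edge, read from $X$ to $Y$, is mapped into $E^*$;
\item for each $v\in V(T')$, the cross edges at $v$, read away from $v$, are mapped to pairwise non-conflicting arcs of a single bundle $\mathcal B_v$;
\item each spare edge $yx'$ with $y\in Y$ has $\sigma(yx')\ge s(\mathcal B_y)$.
\end{itemize}
The root and each inner edge succeed with probability at least $1/100$.

Consider a step along a cross edge from $v$. If $\mathcal B_v$ is not yet determined, take the bundle at $\varphi(v)$ given by any arc of $E^*$ that starts there (if $v\in X$) or ends there (if $v\in Y$). At least $1/100$ of the mass of $\mathcal B_v$ is acceptable before conflicts are considered. This holds by the pruning for a main edge, and by the definition of $s$ for a spare edge. Conflicts remove at most an $h\varepsilon$ fraction of that bundle's mass. So the step succeeds with probability at least $\varepsilon^t/10^5$, and we may take $p_0=(\varepsilon^t/10^5)^h$.

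These requirements give (G1). They give (G2) by the definitions of level and steep, since $s(\mathcal B_y)\le\tau(\varphi(y))$.
\end{proof}

Fix the split given by Claim~\ref{cl:good}.

\begin{claim}\label{cl:light}
Let $u_0\dots u_j$ be a path of $T$ with $j\ge3$ whose first and last edges are cross edges. Then for all $p,q\in S$,
\[
\Pr[\varphi\text{ is good and }\varphi(u_j)=q\mid\varphi(u_0)=p]\le\frac{t}{\Lambda}\,\theta(q).
\]
\end{claim}

\begin{proof}
Recall that a point has at most $t$ neighbors in any cell, and that $c(q)\sigma(yq)\le\theta(q)$ for every neighbor $y$ of $q$. Sums over $y$ below run over the neighbors of $q$ in $S$, so $\sum_yc(y)\sigma(yq)=1$.

If $u_{j-2}u_{j-1}$ is inner, condition on $\varphi(u_{j-2})$. The probability of reaching $q$ is at most $t\cdot\frac1L\cdot\theta(q)$. So assume that $u_{j-2}u_{j-1}$ is a cross edge.

Suppose the split has type 1. Then $u_{j-3}u_{j-2}$ is inner, and we condition on $\varphi(u_{j-3})$. If $\varphi(u_{j-1})=y$, there are at most $t$ possibilities for $\varphi(u_{j-2})$. By (G2), the probability is at most
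\[
\sum_y\frac tL\cdot c(y)\Lambda\sigma(yq)\cdot\theta(q)=\frac t\Lambda\theta(q).
\]

Suppose the split has type 2. If $u_j\in Y$, then $u_{j-2}\in Y$, so $u_{j-1}u_j$ is not pendant and hence is main. By (G2), the last step must be one of probability at most $c(q)\tau(q)/\Lambda$.

Finally let $u_j\in X$. The component of $T-u_{j-1}$ containing $u_{j-2}$ contains the cross edge $u_0u_1$. So $u_{j-2}u_{j-1}$ is main and $u_{j-1}u_j$ is spare. Condition on $\varphi(u_{j-2})$. By (G2), the probability is at most $\sum_yc(y)\frac{\sigma(yq)}{\Lambda}\cdot\theta(q)=\theta(q)/\Lambda$.
\end{proof}

Cross edges are always mapped to edges of $G$. An inner edge fails to be mapped to an edge with probability at most $1/L$. It remains to bound the probability that $\varphi$ is good and a given path $u_0\dots u_j$ is a shortest bad path for $\bar\varphi$.

\medskip
{\it Case} 1. An end edge of the path, say $u_{j-1}u_j$, is inner.

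Let $P$ be the block of $\varphi(u_{j-1})$. Suppose $\bar\varphi(u_0)\in P$. Then it is equal or adjacent to $\bar\varphi(u_{j-1})\in P^+$, so $j=2$. But then $u_0u_1$ is a cross edge mapped to a thick edge, which is impossible. So $\bar\varphi(u_0)\notin P$, and the probability is at most $t/L$.

\medskip
{\it Case} 2. Both end edges are cross edges.

If the images of $u_0,u_j$ are equal or joined by a thick edge, then one of them, say $\bar\varphi(u_j)$, lies in a block whose tail contains the other. Given $\varphi(u_0)$ and $\varphi(u_{j-1})$, there are at most $t$ such blocks. Each contains at most $t$ thin neighbors of $\bar\varphi(u_{j-1})$, and each of those has at most $t$ points. Counting both directions, this event has probability at most $2t^3/L$.

Otherwise the images are joined by a thin edge, so $j\ge3$ by (G1). By Claim~\ref{cl:light}, the probability that this happens with $\varphi$ good and $\tau(\varphi(u_j))\le\tau(\varphi(u_0))$ is at most
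\[
\sum_{p\in S}c(p)\sum_{\substack{q\in N_\Gamma(p)\cap S\\ \tau(q)\le\tau(p)}}\frac t\Lambda\,c(q)\tau(q)
\le\frac t\Lambda\sum_{p\in S}c(p)\sum_{q\in N_\Gamma(p)\cap S}c(q)\sigma(pq)=\frac t\Lambda.
\]
The reverse inequality between the values of $\tau$ is handled by reading the path backwards.

\medskip
Altogether, the probability that $\varphi$ is good but does not give an induced copy of $T$ is at most $4h^2t^3/\Lambda$. This is less than $p_0$ for large $\Lambda$. So $G$ contains an induced $T$, a contradiction.
\end{proof}

\section{Excluding $H_3$}\label{sec:H3}

Blocks may now have many large parts. We need two preliminary lemmas. The first concerns set systems.

\begin{lemma}\label{lem:private}
Let a finite set of points be partitioned into cells, and let $\mathcal Z$ be a family of sets, each meeting every cell at most once. Let $m\ge1$ and $N\ge2$ be integers, and put $L=mN^2$. One of the following holds.
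\begin{enumerate}[(a)]\itemsep0em
\item Some set $W_0$, with at most $2L$ points in each cell, satisfies $|Z\setminus W_0|\le2m$ for all $Z\in\mathcal Z$.
\item There are distinct points $z_1,\dots,z_N$ in one cell, and sets $Z_i\in\mathcal Z$ with $z_i\in Z_i$, such that each $Z_i$ has $m$ points lying in no other $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider vectors $x$ with entries $x_u\in[0,1]$ whose sum on each cell is at most $L$. Put $w_Z=\max\{0,\sum_{u\in Z}(1-x_u)-m\}$, and choose $x$ to minimize $\sum_Zw_Z^2$. If the minimum is $0$, then $W_0=\{u:x_u\ge1/2\}$ satisfies (a).

Otherwise let $\lambda(u)=\sum_{Z\ni u}w_Z$. The derivative of the objective in $x_u$ is $-2\lambda(u)$. In each $Z$ with $w_Z>0$, fix $m$ points $u$ with $x_u<1$. Let $u^*$ maximize $\lambda$ among the points with $x_u<1$, so that $\lambda(u^*)>0$. By minimality, $x$ has sum $L$ on the cell of $u^*$, and each point $z$ of this cell with $x_z>0$ has $\lambda(z)\ge\lambda(u^*)$. Take a set of $L$ such points.

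Choose distinct $z_1,\dots,z_N$ uniformly from this set. Then choose each $Z_i\ni z_i$ independently, with probability proportional to $w_{Z_i}$. Condition on $z_i$ and $Z_i$, let $u$ be one of the $m$ fixed points of $Z_i$, and let $j\ne i$. Since each set meets the cell at most once,
\[
\Pr[u\in Z_j]\le\frac{\lambda(u)}{(L-1)\lambda(u^*)}\le\frac1{L-1}.
\]
As $mN(N-1)<L-1$, some outcome satisfies (b).
\end{proof}

Call a block \emph{rich} if at least $10r$ of its parts have two or more vertices.

\begin{lemma}\label{lem:findH}
Let $P,P'$ be distinct blocks of a $\Kw r$-free graph $G$. Then $G$ contains an induced $H_3$ in each of the following situations.
\begin{enumerate}[(i)]\itemsep0em
\item $P$ and $P'$ are rich, and some induced path $vyy'v'$ meets $P$ only in $v$ and meets $P'$ only in $v'$.
\item There are three vertices of $P\setminus P'$ in one part of $P$, and three vertices of $P'\setminus P$ in one part of $P'$, with exactly one edge between the two triples.
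\end{enumerate}
\end{lemma}

\begin{proof}
Each choice below excludes at most $5r+1$ parts, by Lemma~\ref{lem:block}.

For (i), take two vertices $a,a'$ from a part of $P$ that avoids $v$ and $P'$ and contains no neighbor of $y,y',v'$. Then take two vertices from a part of $P'$ that avoids $v'$ and contains no neighbor of $a,a',v,y,y'$.

For (ii), take $w\in P\setminus P'$ complete to the first triple and anticomplete to the second. Then take $w'\in P'$ complete to the second triple and anticomplete to the first triple and to $w$.
\end{proof}

\begin{lemma}\label{lem:H3}
There is $k$, depending only on $r$, with the following property. Every $\{H_3,\Kw r\}$-free graph $G$ has a set $W$ with $\omega(G[W])\le k$, and a partition of $V(G)\setminus W$ into stable sets, such that contracting these sets yields a graph with a $k$-decomposition whose cliques have at most $\omega(G)$ vertices.
\end{lemma}

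\setcounter{claim}{0}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $r$. Parts of different blocks are regarded as different, even if they are equal as sets.

\begin{claim}\label{cl:cover}
One can choose at most $150r$ parts of each block so that no unchosen part of a rich block meets an unchosen part of another block.
\end{claim}

\begin{proof}
Let the points of $\Gamma$ be the parts, with one cell for each block. Join two intersecting parts of different blocks if at least one of the two blocks is rich, and fix a common vertex for each such pair. Apply Lemma~\ref{lem:fixed} with $L=150r$ and $d=1/2$. Outcome (a) proves the claim, so assume (b).

Take a stationary walk $p_0',p_1,p_1',p_2,p_2',p_3,p_3',p_4$ in which each $p_{i-1}'p_i$ is a $\Gamma$-step and each $p_ip_i'$ is a cell step. Let $P_0,\dots,P_4$ be the blocks visited, and let $u_i\in P_{i-1}\cap P_i$ be the vertex fixed for $p_{i-1}'p_i$. By reversibility, $P_0$ is rich with probability at least $1/2$. Given $P_2$, the two halves of the walk are independent and identically distributed. So both $P_0$ and $P_4$ are rich with probability at least $1/4$.

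For $i\in[3]$, say that step $i$ \emph{fails} if the part $p_i'$ equals $p_i$, or meets a block $P_j\ne P_i$ with $j<i$, or contains a neighbor of a vertex $u_j\notin P_i$ with $j<i$. By Lemma~\ref{lem:block}, this has probability at most $6r/L$. Define failures for the reversed walk in the same way. Since $36r/L<1/4$, some outcome has $P_0,P_4$ rich and no failure in either direction.

In this outcome, $u_{i+1}\notin P_j$ for $j<i$, by induction on $i$. Indeed $P_j\ne P_i$, because either $j=i-1$ or $u_i\in P_i\setminus P_j$. By symmetry, $u_i\notin P_j$ for $j>i$. As no step fails, $u_1u_2u_3u_4$ is an induced path. This contradicts Lemma~\ref{lem:findH}(i).
\end{proof}

Call the chosen parts \emph{head parts}. In each block $P$ that is not rich, also declare to be head parts all parts of size at least $2$, and all one-vertex parts outside the set $P^+$ of Lemma~\ref{lem:tails}. All other parts are \emph{tail parts}. For some bounded $t\ge10r$, each block has at most $t$ head parts, and each vertex lies in at most $t$ tail parts.

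A \emph{rich atom} is a tail part of a rich block. Every vertex that lies in no rich atom forms a one-vertex \emph{atom} of its own. By Claim~\ref{cl:cover}, the atoms partition $V(G)$ into stable sets, and every tail part is an atom.

\begin{claim}\label{cl:narrow}
There is a union $W_1$ of atoms, with bounded clique number, such that every head part meets a bounded number of atoms outside $W_1$.
\end{claim}

\begin{proof}
Let the points be the tail parts, with one cell for each block. For each head part $Z$, form the set of points that meet $Z$. Since $Z$ is stable, this set meets each cell at most once. Apply Lemma~\ref{lem:private} with
\[
n=t+1,\qquad s=25n^4,\qquad m=t(s+1),\qquad N=n\bigl(2r(s+1)+1\bigr).
\]
In outcome (a), let $W_1$ be the union of the atoms having no point outside $W_0$. Then $W_1$ meets at most $t+2L$ parts of each block, and each head part meets at most $2m$ atoms outside $W_1$.

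So assume (b). We obtain a block $Q$, vertices $z_1,\dots,z_N$ in distinct tail parts of $Q$, and head parts $Z_i\ni z_i$ of blocks $P_i\ne Q$. Each $Z_i$ meets at least $s+1$ atoms that meet no other $Z_j$. Also, $Z_i\cap Q$ lies in the atom of $z_i$. So we can choose $s$ vertices of $Z_i\setminus Q$ that lie in distinct atoms and in no other $Z_j$. Call them the \emph{leaves} of $i$.

For each $i$, at most $r(s+1)$ vertices $z_j$ lie in $P_i$ or are adjacent to a leaf of $i$. Hence we can keep $n$ indices so that this never happens for distinct $i,j$. Then no leaf of $i$ lies in $P_j$, since it is neither in $Z_j$ nor adjacent to $z_j$. By Lemma~\ref{lem:findH}(ii), no two leaves of $i$ are anticomplete to two leaves of $j$. By the K\H{o}v\'ari--S\'os--Tur\'an bound, there are at most $2s^{3/2}$ non-edges between the leaves of $i$ and those of $j$.

Choose two distinct leaves of each index at random. The expected number of non-edges between different pairs is at most $4n^2/\sqrt s<1$. So some choice induces a complete multipartite graph with $n$ parts of size $2$. It lies in a block, and $n>t$ parts of that block each meet two atoms. These are all head parts, a contradiction.
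\end{proof}

\begin{claim}\label{cl:few}
For each block $Q$ there are a bounded number of \emph{exceptional} parts of $Q$, and a set $\mathcal R(Q)$ of boundedly many rich blocks, with the following property. Suppose $v\notin Q$ lies in a tail part of a rich block $P$, and $v$ has a neighbor $y\notin P$ in a non-exceptional part of $Q$. Then $P\in\mathcal R(Q)$.
\end{claim}

\begin{proof}
Consider triples $(y,v,P)$ in which $v\notin Q$ lies in a tail part of the rich block $P$, and $y\in Q\setminus P$ is adjacent to $v$. Take a maximal list of triples $(y_i,v_i,P_i)$ with the $y_i$ in distinct parts of $Q$ and the $P_i$ distinct. It suffices to show that the list has fewer than $(4r+1)(t+2)$ members.

Suppose not. For each $i$, at most $2r$ vertices $y_j$ lie in $P_i$ or are adjacent to $v_i$. So we can keep $t+2$ indices such that this never happens for distinct $i,j$. If $v_i$ and $v_j$ are not adjacent, then $v_j\notin P_i$ and $v_i\notin P_j$, because rich atoms are disjoint. The path $v_iy_iy_jv_j$ then contradicts Lemma~\ref{lem:findH}(i).

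So the $v_i$ form a clique, which lies in a block $P$. Whenever $P_i\ne P$, the vertex $v_i$ lies in a head part of $P$ by Claim~\ref{cl:cover}. This gives $t+1$ head parts, a contradiction.
\end{proof}

Let $W_2$ be the set of vertices that lie in no non-exceptional tail part. It is a union of atoms. It meets a bounded number of parts of each block, so it has bounded clique number.

Let $R$ be the set of vertices outside $W_1\cup W_2$ that lie in no rich atom. Each block of $G[R]$ lies in a block of $G$, and its parts of size at least $2$ lie in head parts. By Claim~\ref{cl:narrow}, it has a bounded number of vertices outside its core. As $H_3$ is tame, Lemma~\ref{lem:structure} gives $W_3\subseteq R$ of bounded clique number and a decomposition of $G[R\setminus W_3]$ with bounded parameter.

Put $W=W_1\cup W_2\cup W_3$, and contract the atoms outside $W$. Extend the decomposition by adding, for each rich block, the clique formed by its remaining tail parts. These new cliques are disjoint from each other and from $R$. It remains to orient the other edges at rich atoms.

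For each remaining atom $F$, fix a block $Q(F)$ in which $F$ is a non-exceptional tail part. For a rich atom this is its own block. Let $vy$ be an edge of $G-W$, where $v$ lies in a rich atom $E$ with $P=Q(E)$, and the atom $F$ of $y$ is not a tail part of $P$. Put $P'=Q(F)$.

\medskip
{\it Case} 1. $y\in P$ or $v\in P'$.

If $y\in P$, then $y$ is in a head part of $P$, and we orient $E\to F$. Otherwise $v$ is in a head part of $P'$, and we orient $F\to E$. By Claim~\ref{cl:narrow}, this creates bounded out-degrees.

\medskip
{\it Case} 2. $y\notin P$, $v\notin P'$, and $F$ is not a rich atom.

Here $F=\{y\}$ and $P\in\mathcal R(P')$, and we orient $F\to E$. This creates at most $r|\mathcal R(P')|$ out-neighbors of $F$.

\medskip
{\it Case} 3. $y\notin P$, $v\notin P'$, and $F$ is a rich atom.

Here $P\in\mathcal R(P')$ and $P'\in\mathcal R(P)$. For this pair of blocks, mark two vertices of each part of $P$ outside $P'$, and two vertices of each part of $P'$ outside $P$. If a part has fewer than two such vertices, mark them all.

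Suppose no marked vertex of $E$ has a neighbor in $F$, and no marked vertex of $F$ has a neighbor in $E$. Then $v$ and $y$ are unmarked, so $E$ and $F$ each have two marked vertices. This contradicts Lemma~\ref{lem:findH}(ii). Hence we may orient the edge away from an atom in which a marked vertex has a neighbor in the other atom. This creates at most $2r|\mathcal R(P)|$ out-neighbors of $E$, and similarly for $F$.

\medskip
If several edges of $G$ join the same two atoms, use any one of them. All out-degrees are bounded, which completes the proof.
\end{proof}

\section{Graphs far from the Vizing bound}\label{sec:examples}

Each graph in this section has a family of vertex sets, called \emph{pieces}, that induce complete multipartite graphs. Every triangle lies in a piece, and no vertex outside a piece has two neighbors in it. Such a graph is $\Kw5$-free, and it is diamond-free if all pieces are cliques.

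The pigeonhole arguments below follow Tutte's construction \cite{De}, and the rooted trees in $G_2$ are in the spirit of Zykov's \cite{Zy}. As we recall it, the tight example of Chen and Wang \cite{CW} for $\{P_2\cup P_4,\Kw5\}$-free graphs is similar to $G_4$. Throughout, $N$ is sufficiently large in terms of $n$.

\begin{lemma}\label{lem:nontame}
If a tree $T$ is not tame, then for every $n\ge3$ there is a $\{T,K_4^-\}$-free graph with clique number $n$ and chromatic number at least $2n$.
\end{lemma}

\begin{proof}
We construct graphs $G_1,G_2$ such that every induced tree of $G_i$ has a split of type $i$. In each, the vertex set is $X\cup Y$, and both $X$ and $Y$ induce disjoint unions of copies of $K_n$. These copies are the pieces. So $(X,Y)$ restricts to a split of every induced tree.

\medskip
{\it The graph $G_1$.} For each $n$-set $S\subseteq[N]$, take cliques $\{x_{i,S}:i\in S\}$ in $X$ and $\{y_{i,S}:i\in S\}$ in $Y$. For each $i$, make $X_i=\{x_{i,S}:S\ni i\}$ complete to $Y_i=\{y_{i,S}:S\ni i\}$. The edges between $X$ and $Y$ form disjoint complete bipartite graphs, so the splits have type 1.

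In a coloring with $2n-1$ colors, one of $X_i,Y_i$ uses at most $n-1$ colors, for each $i$. For some $n$ indices $i$, this happens on the same side and with the same set of colors. The clique on that side given by these indices then has only $n-1$ colors, a contradiction.

\medskip
{\it The graph $G_2$.} Take $N$ disjoint complete $n$-ary rooted trees of height $n$. Let $X$ be the set of their non-root nodes, two nodes being adjacent in $G_2$ if they are siblings. For each choice of $n$ leaves from $n$ different trees, add to $Y$ a clique with one vertex for each chosen leaf. Join that vertex to the $n$ nodes of $X$ on the path from the root to its leaf.

Consider a coloring with $2n-1$ colors. Descending greedily, we find in each tree a root-to-leaf path whose nodes in $X$ have $n$ different colors. In some $n$ trees these sets of colors coincide. The corresponding clique of $Y$ then has only $n-1$ colors available, a contradiction.

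Now let $y\in Y$ be a vertex of an induced tree. Let $x_1$ be its neighbor in $X$, within the induced tree, that is closest to a root, and let $x$ be another such neighbor. Every vertex of $Y$ adjacent to $x$ or to a sibling of $x$ is adjacent to $x_1$. Any such vertex other than $y$, if adjacent to $x$ or to the neighbor of $x$ in $X$ within the induced tree, would close a cycle. So $yx$ is pendant, and the split has type 2.
\end{proof}

\begin{lemma}\label{lem:notH3}
If a tree $T$ is not an induced subgraph of $H_3$, then for every even $n\ge4$ there is a $\{T,\Kw5\}$-free graph with clique number $n$ and chromatic number at least $6n/5$.
\end{lemma}

\begin{proof}
We construct three graphs, each with clique number $n$.

\medskip
{\it The graph $G_3$.} Take a triangle in which each edge has multiplicity $n/2$. The vertices of $G_3$ are the $3n^2$ triples $(i,e,u)$, where $i\in[n]$, $e$ is one of the $3n/2$ edges, and $u$ is an end of $e$. Two distinct triples are adjacent if they agree in $i$ and $u$, or if they agree in $e$ and differ in $i$. The pieces are obtained by fixing $(i,u)$ or by fixing $e$. Each neighborhood has stability number at most $3$, so $G_3$ is $K_{1,4}$-free.

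In a stable set, each $e$ occurs with at most one $i$. An index $i$ occurring with $a$ edges contributes at most $\min\{2a,3\}\le a+1$ vertices. So stable sets have size at most $3n/2+n$, and $\chi(G_3)\ge6n/5$.

\medskip
{\it The graph $G_4$.} There are two pieces, $\{x_{ij}\}$ and $\{y_{ij}\}$, where $i,j\in[n]$. The parts of the first are given by $i$, and those of the second by $j$. Add the matching edges $x_{ij}y_{ij}$.

Suppose a coloring with $q$ colors has $a$ monochromatic parts in the first piece and $b$ in the second. Then $q\ge a+b$, $q\ge2n-a$ and $q\ge2n-b$. Hence $q\ge4n/3$.

An induced tree meets each piece in a star or in a subset of one part. If it meets a piece in two or more vertices of one part only, these vertices are leaves, and their neighbors lie in different parts of the other piece. So there are exactly two of them, attached to the center and to a leaf of a star. In every case, the tree is a star or consists of two stars joined by an edge.

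\medskip
{\it The graph $G_5$.} Take the set $X$ of $G_1$ with its cliques. For each $i\in[N]$, add a clique $C_i$ of size $n-1$ that is complete to $X_i$. The pieces are the cliques of $X$ and the sets $C_i\cup X_i$.

In a coloring with $2n-2$ colors, each $X_i$ uses at most $n-1$ colors, which is impossible as in $G_1$. So $\chi(G_5)\ge2n-1$. The vertices of $X$ have degree at most $2$ in any induced tree. Vertices of the same $C_i$ are adjacent twins, and different $C_i$ are at distance at least $3$. So $G_5$ is $\{H_1,H_2\}$-free.

\medskip
Suppose $T$ is an induced subgraph of all three graphs. By $G_3$ it has maximum degree at most $3$. By $G_4$ it is then a subtree of $H_1$, $H_2$ or $H_3$, and by $G_5$ it is neither $H_1$ nor $H_2$. Every proper subtree of $H_1$ or $H_2$ is a subtree of $H_3$. This contradicts the hypothesis on $T$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:delete}}\label{sec:proof}

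\begin{proof}[Proof of Theorem~\ref{thm:delete}]
A $K_r^-$-free graph is $\Kw{r+1}$-free, and all its blocks are cliques. So case (2) follows from Lemma~\ref{lem:structure}, applied with $m=0$ and $r+1$ in place of $r$, together with Lemma~\ref{lem:color}. Case (3) follows from Lemmas~\ref{lem:H3} and \ref{lem:color}, since a coloring of the contracted graph gives a coloring of $G-W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the $\{A,B\}$-free graphs are $\chi$-bounded, with a nondecreasing binding function $f$. By \cite{Er}, we may assume that $A$ is a tree.

If $B$ is complete, then the clique number is bounded, and so is the chromatic number. If $B$ is the paw, then every component is triangle-free or complete multipartite \cite{Ol}, so $\chi\le\max\{\omega,f(2)\}$. In cases (2) and (3), Theorem~\ref{thm:delete} gives $\chi\le\omega+C\omega^{1-c}+f(C)$.

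Now suppose that there are no $\{A,B\}$-free graphs with arbitrarily large $\omega$ and $\chi\ge\frac65\omega$. We show that (1), (2) or (3) holds. The first step is of the same kind as the reductions in \cite{Ra,JH}.

Since $A$ is not an induced subgraph of $P_4$, it has three pairwise nonadjacent vertices. Consider the complement of $mC_5$, the complement of $mC_7$, and the graph obtained from $C_5$ by replacing each vertex with $K_m$. These graphs have stability number $2$, so they are $A$-free. They satisfy $\chi\ge\frac54\omega$. Hence all three contain $B$ when $m$ is large.

By the first two graphs, each component of $\overline B$ is a path on at most four vertices. By the third, $\overline B$ contains neither $2K_2$ nor $P_4\cup K_1$ as an induced subgraph. Since $B\ne P_4$, it follows that $B$ is $K_r$, $K_r^-$ or $\Kw r$ for some $r$. In the last two cases $r\ge4$, as $B$ is connected and $B\ne P_3$.

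If $B$ is complete or is the paw, then (1) holds. If $B=K_r^-$, then $B$ contains the diamond, and Lemma~\ref{lem:nontame} gives (2). If $B=\Kw r$ with $r\ge5$, then $B$ contains $\Kw5$, and Lemma~\ref{lem:notH3} gives (3).
\end{proof}

\begin{thebibliography}{99}\itemsep0em
\bibitem{BB} M. Bierbaumer and M. Buci\'c, Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture, arXiv:2611.06699.
\bibitem{CK} A. Char and T. Karthick, On graphs with no induced $P_5$ or $K_5-e$, arXiv:2308.08166.
\bibitem{CW} L. Chen and H. Wang, preprint on the chromatic number of $(P_2\cup P_4,\mathrm{HVN})$-free graphs, 2025.
\bibitem{CSS} M. Chudnovsky, A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. XII. Distant stars, \emph{J. Graph Theory} 92 (2019), 237--254.
\bibitem{De} B. Descartes, Solution to advanced problem no.~4526, \emph{Amer. Math. Monthly} 61 (1954), 352.
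\bibitem{Er} P. Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.
\bibitem{GHJM} J. Goedgebeur, S. Huang, Y. Ju and O. Merkel, Colouring graphs with no induced six-vertex path or diamond, arXiv:2106.08602.
\bibitem{Gy} A. Gy\'arf\'as, On Ramsey covering-numbers, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 801--816.
\bibitem{JH} Y. Ju and S. Huang, Near optimal colourability on hereditary graph families, arXiv:2303.18003.
\bibitem{Ka} J. Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory Ser. A} 73 (1996), 1--59.
\bibitem{Ki} H. A. Kierstead, On the chromatic index of multigraphs without large triangles, \emph{J. Combin. Theory Ser. B} 36 (1984), 156--160.
\bibitem{KP} H. A. Kierstead and S. G. Penrice, Radius two trees specify $\chi$-bounded classes, \emph{J. Graph Theory} 18 (1994), 119--129.
\bibitem{LW} K. Lan and H. Wang, An optimal $\chi$-bound for $\{P_7,\text{diamond}\}$-free graphs, arXiv:2611.03083.
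\bibitem{MR} M. Molloy and B. Reed, Near-optimal list colorings, \emph{Random Structures Algorithms} 17 (2000), 376--402.
\bibitem{NO} T. Nguyen and S. Oum, Ramsey-type $\chi$-bounds for $\chi$-bounded graph classes, arXiv:2605.08848.
\bibitem{Ol} S. Olariu, Paw-free graphs, \emph{Inform. Process. Lett.} 28 (1988), 53--54.
\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989), 24--42.
\bibitem{Ra} B. Randerath, \emph{The Vizing bound for the chromatic number based on forbidden pairs}, Ph.D. thesis, RWTH Aachen, 1998.
\bibitem{SR} I. Schiermeyer and B. Randerath, Polynomial $\chi$-binding functions and forbidden induced subgraphs: a survey, \emph{Graphs Combin.} 35 (2019), 1--31.
\bibitem{SWY} J. Schroeder, Z. Wang and X. Yu, On the 3-colorability of triangle-free and fork-free graphs, arXiv:2111.10469.
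\bibitem{Sc} A. Scott, Induced trees in graphs of large chromatic number, \emph{J. Graph Theory} 24 (1997), 297--311.
\bibitem{Su} D. P. Sumner, Subtrees of a graph and the chromatic number, in \emph{The Theory and Applications of Graphs}, Wiley, 1981, 557--576.
\bibitem{Zy} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.
\end{thebibliography}

\end{document}
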